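\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Corr}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}

\def\a{\alpha}
\def\EE{{\mathbb E}}
\def\rl{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\ii{{\rm i}}
\def\eps{\varepsilon}
\def\TP{{\rm TP}}
\def\STP{{\rm STP}}
\def\Gg{{\mathcal G}}
\def\Ss{{\mathcal S}}
\def\Tt{{\mathcal T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Strict total positivity in stable semigroups with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total positivity in space-time of stable semigroups on the line, without assuming strict stability. We show that this property is always strict, which proves a conjecture of Simon, and we find its exact order. The only exception is a stable subordinator of index less than $1/2$ with a negative drift, where we settle the orders two and infinity. The main tool does not need self-similarity: a subordinator with Laplace exponent $\Phi$ is strictly totally positive of order $n$ whenever $\Phi(\lambda^n)$ is a Thorin--Bernstein function.
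\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $p_{\a,\rho}(t,x)$ be the strictly stable transition density with index $\a\in(0,2]$ and positivity parameter $\rho$, normalized by
$$\int_\rl p_{\a,\rho}(t,x)e^{\ii\lambda x}\,dx=\exp\big(-t(\ii\lambda)^\a e^{-\ii\pi\a\rho}\big),\qquad t,\lambda>0.$$
Here $\rho\in[0,1]$ if $\a<1$, $\rho\in(0,1)$ if $\a=1$, and $\rho\in[1-1/\a,1/\a]$ if $\a>1$. We write $p_\a=p_{\a,1}$ for the density of the stable subordinator. Up to a linear change of time, a non-degenerate stable semigroup of index $\a\neq1$ has density
$$p^b_{\a,\rho}(t,x)=p_{\a,\rho}(t,x+bt)$$
for some $b\in\rl$, so that $b>0$ is a negative drift. For $\a=1$ it is either $p^0_{1,\rho}=p_{1,\rho}$ or a \emph{skewed Cauchy semigroup} $t^{-1}f(x/t-\kappa\log t)$, where $f$ is a $1$-stable density and $\kappa\ne0$. See \cite[Chapter 3]{Sa} and \cite{Z}.

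All kernels below are considered on $(0,\infty)^2$. A kernel $K$ is totally positive of order $n$, or $\TP_n$, if
$$\det[K(t_i,x_j)]_{1\le i,j\le m}\ge0$$
whenever $m\le n$, $t_1<\dots<t_m$ and $x_1<\dots<x_m$. It is $\STP_n$ if all these determinants are positive. The notations $\TP_\infty$ and $\STP_\infty$ refer to all orders at once. Set
$$E_n=(0,1/n]\cup\{1/n,\dots,1/2,1\}.$$

Karlin \cite[pp.~121--122 and 390]{K} proved that $p_{1/k}$ is $\TP_\infty$ for every integer $k\ge2$, and asked about the other indices. After the case $n=2$ in \cite{Si1} and a necessary condition in \cite{Si2}, Simon \cite{Si3} showed that $p_\a$ is $\TP_n$ exactly when $\a\in E_n$, and went on to treat all the kernels $p_{\a,\rho}$. His proof turns $p_\a$ into a multiplicative convolution kernel and factorizes it into Beta densities. It is therefore tied to self-similarity, and we know of no later result for stable semigroups with drift.

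We start with subordinators. A \emph{Thorin--Bernstein function} is a Laplace exponent
\begin{equation}\label{Thorin}
\Psi(v)=dv+\int_0^\infty(1-e^{-vy})\,g(y)\,\frac{dy}{y}
\end{equation}
with $d\ge0$ and $g$ completely monotone. For $n\ge2$, let $\Tt_n$ be the cone of functions $\Phi(\lambda)=\Psi(\lambda^{1/n})$, where $\Psi\not\equiv0$ is Thorin--Bernstein. Let $p_\Phi(t,x)$ be the density of the subordinator with Laplace exponent $\Phi$.

\begin{Theo}\label{T1}
For every $n\ge2$ and $\Phi\in\Tt_n$, the kernel $p_\Phi$ is $\STP_n$.
\end{Theo}

The cone $\Tt_n$ contains $\lambda^\a$ for $\a\le1/n$, which gives a new proof of Simon's answer to Karlin. It also contains the mixtures of these powers, and the geometric stable exponents $\log(1+\lambda^\a)$, $\a\le 1/n$. For finite mixtures the result is sharp.

\begin{Corr}\label{C1}
Let $\Phi(\lambda)=a_1\lambda^{\a_1}+\dots+a_N\lambda^{\a_N}$ with $N\ge2$, $a_j>0$ and $1>\a_1>\dots>\a_N>0$. For every $n\ge2$,
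$$p_\Phi\text{ is }\TP_n\iff p_\Phi\text{ is }\STP_n\iff\a_1\le1/n.$$
\end{Corr}

The proof of Theorem \ref{T1} replaces the number of sign changes of a function by a count involving its successive derivatives. This count cannot increase under convolution with a completely monotone function. At order two, the argument is akin to the preservation of monotone hazard rates under convolution \cite{BMP}. The higher-order version was suggested by the determinants $\det[f^{(j-i)}(y_j-x_i)]$ arising in particle systems \cite{DW}. The induction, which removes one time after another, is in the spirit of \cite{KP}.

We come to the main result. Two cases are immediate and will be left aside: the Gaussian kernel is $\STP_\infty$ for every drift, and $p^b_{\a,0}$ vanishes on $(0,\infty)^2$ when $b\ge0$.

\begin{Theo}\label{T2}
Let $\a<2$ and $n\ge2$.
\begin{itemize}
\item[(a)] If $\rho>0$, then
$$p_{\a,\rho}\text{ is }\TP_n\iff p_{\a,\rho}\text{ is }\STP_n\iff\rho\in E_n\text{ and }\a\rho\in E_n.$$
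\item[(b)] If $\a\neq1$, $0<\rho<1$ and $b>0$, then
$$p^b_{\a,\rho}\text{ is }\TP_n\iff p^b_{\a,\rho}\text{ is }\STP_n\iff\max(\rho,\a\rho)\le1/n.$$
\item[(c)] If $\a\ne1$ and $b<0$, then $p^b_{\a,\rho}$ is not $\TP_2$. No skewed Cauchy semigroup is $\TP_2$.
\end{itemize}
\end{Theo}

Thus a negative drift preserves the continuous part of the parameter set and destroys the rest. The $\TP_n$ statement in (a) is Simon's, up to a correction. Theorem 2 in the arXiv version of \cite{Si3} asks that $\rho$ and $\a\rho$ be both reciprocals of integers or both at most $1/n$. This omits mixed cases such as $\rho=1/2$, $\a=3/5$, $n=3$, although the proof there leads to the condition in (a).

The substantial part of Theorem \ref{T2} is the sufficiency in (b). We factorize the kernel through two subordinators, which are not stable and are built by conformal mapping, and we show that their exponents lie in $\Tt_n$. The construction uses the curve on which the characteristic exponent is real. This curve is classical for stable laws \cite{Z} and was studied in general by Kwa\'snicki \cite{Kw}.

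Strictness comes from a much softer argument. For $\a=1$ it proves the conjecture of \cite{Si2}, recalled as open in \cite[Remark 2(b)]{Si3}. In \cite{Si2} it was obtained for $n\le5$, and for $\rho\le 1/(n^2-n-6)$ when $n\ge6$.

\begin{Corr}\label{C2}
For $\rho\in(0,1)$ and $n\ge2$, the kernel $1/(t^2+2\cos(\pi\rho)tx+x^2)$ is $\STP_n$ if and only if $\rho\in E_n$.
\end{Corr}

One family is not covered by Theorem \ref{T2}, namely $p^b_\a=p^b_{\a,1}$ with $b>0$. It obeys neither the rule in (a) nor the rule in (b).

\begin{Theo}\label{T3}
Let $\a<1$, $b>0$ and $n\ge2$. If $p^b_\a$ is $\TP_n$, then it is $\STP_n$ and $\a\in E_n$. Moreover:
\begin{itemize}
\item[(a)] $p^b_\a$ is $\TP_2$ if and only if $\a\le1/2$.
\item[(b)] $p^b_\a$ is $\TP_\infty$ if and only if $\a=1/2$. For an integer $k\ge3$, the kernel $p^b_{1/k}$ is not $\TP_{2k-1}$.
\end{itemize}
\end{Theo}

We have not determined the exact order of $p^b_\a$ for $\a<1/2$ and $b>0$. This is the only case left open among stable semigroups on the line. The proofs are in Section 2, and Section 3 gives applications to likelihood ratios and intersections of densities.

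\section{Proofs}

\subsection{Preliminaries}

We use two standard facts from \cite[Chapters 1, 3 and 5]{K}. First, if $K$ is $\TP_m$, a linear combination of $m$ rows or of $m$ columns of $K$ has at most $m-1$ sign changes. Second, if $K$ and $L$ are $\STP_n$ and $w>0$, then $\int K(t,s)L(x,s)w(s)\,ds$ is $\STP_n$ when it converges, by the composition formula.

Fix $\a<2$, $\rho>0$ and $b\ge0$, and set
$$\theta=\pi\a\rho,\qquad Z(z)=bz+z^\a e^{-\ii\theta}.$$
Fourier inversion reads
\begin{equation}\label{Four}
p^b_{\a,\rho}(t,x)=\frac1\pi\im\int_0^{\ii\infty}e^{-xz-tZ(z)}\,dz,\qquad x\in\rl.
\end{equation}
Since $\a|1/2-\rho|<1/2$, one has $\re Z(z)\ge c|z|^\a$ for $\arg z\in[\pi/2-\eps,\pi/2]$ and some $c,\eps>0$. If $\theta\le\pi/2$, then $\re Z\ge0$ in the whole first quadrant, and rotating the contour gives
\begin{equation}\label{Lap}
p^b_{\a,\rho}(t,x)=\frac1\pi\int_0^\infty e^{-xr}\im e^{-tZ(r)}\,dr,\qquad x>0.
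\end{equation}
For any $\theta$ and $x>0$, we may rotate \eqref{Four} to $\arg z=\pi/2-\eps$, apply Taylor's formula to $e^{-tZ}$, and rotate each term to the real axis. This gives, as $t\to0$, the asymptotic expansion $\sum_{k\ge1}(-1)^{k-1}G_k(x)t^k$ with
\begin{equation}\label{Gk}
G_k(x)=\frac1{\pi k!}\int_0^\infty e^{-xr}\im\big(br+r^\a e^{\ii\theta}\big)^k\,dr.
\end{equation}

The first lemma is a perturbation argument familiar from the theory of weak Chebyshev systems.

\begin{Lemm}\label{Strict}
Let $K>0$ be $\TP_n$. If the functions $K(t,\cdot)$, $t>0$, are real-analytic and linearly independent, then $K$ is $\STP_n$.
\end{Lemm}

\begin{proof}
If a minor of order $m\le n$ vanishes, then some non-trivial combination $F=\sum_{i\le m}c_iK(t_i,\cdot)$ has $m$ distinct zeros. They are isolated. Say that $m_0$ of them are sign changes, $m_+$ are local minima and $m_-$ are local maxima. Replacing $F$ by $-F$, we may assume $m_+\ge m_-$. For small $\eps>0$, the function $F-\eps K(t_1,\cdot)$ has at least $m_0+2m_+\ge m$ sign changes. This is impossible for a combination of $m$ rows.
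\end{proof}

The second lemma abstracts the necessity arguments of \cite{Si2,Si3}.

\begin{Lemm}\label{Sign}
Let $K$ be $\TP_m$, and suppose that for each $x$ it has an asymptotic expansion $\sum_{k\ge1}(-1)^{k-1}G_k(x)t^k$ as $t\to0$. Then
\begin{equation}\label{DetG}
(-1)^{m(m-1)/2}\det[G_k(x_j)]_{1\le k,j\le m}\ge0,\qquad x_1<\dots<x_m.
\end{equation}
Suppose also that $G_k(x)\sim c_kx^{-e_k}$ for $k\le m$, either all as $x\to0$ or all as $x\to\infty$, with $c_k\ne0$ and $e_1<\dots<e_m$. Then $c_1\cdots c_m>0$.
\end{Lemm}

\begin{proof}
Divide $\det[K(i\eps,x_j)]$ by $\eps^{m(m+1)/2}$ and let $\eps\to0$. The limit is the left side of \eqref{DetG} multiplied by $\det[i^k]>0$. For the second claim, take $x_j=jx$ and note that $\det[j^{-e_k}]$ has the sign of $(-1)^{m(m-1)/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $W$ be the subordinator with exponent \eqref{Thorin}. We need two known facts, see \cite[Chapters 7--9]{SSV}.
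\begin{itemize}
\item Each $W_t$ is a weak limit of finite sums of independent Gamma variables.
\item A function $\Psi$ with $\Psi(0+)=0$ is Thorin--Bernstein if and only if $\Psi'$ is non-negative on $(0,\infty)$ and extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\im\Psi'\le0$ in the upper half-plane $\HH$.
\end{itemize}
Since $\Psi$ is unbounded, $W_t>0$ almost surely. By subordination and \eqref{Lap} for $p_{1/n}$,
\begin{equation}\label{Sub}
p_\Phi(t,x)=\EE\,p_{1/n}(W_t,x)=\frac1\pi\int_0^\infty e^{-xr}\im e^{-t\Phi(re^{-\ii\pi})}\,dr,
\end{equation}
where $|e^{-t\Phi(re^{-\ii\pi})}|\le1$. Hence the functions $p_\Phi(t,\cdot)$ are positive and real-analytic. They are linearly independent because their Laplace transforms are. So Lemma \ref{Strict} applies to $p_\Phi$.

Let $\Ss$ be the space of smooth real functions on $[0,\infty)$ which, with all their derivatives, decay faster than any power. An \emph{$m$-chain} of $f\in\Ss$ is a sequence $s_1>\dots>s_m>0$ such that
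$$f(s_1)<0,\quad f'(s_2)<0,\quad\dots,\quad f^{(m-1)}(s_m)<0.$$
Let $\Gg_m$ be the set of $f\in\Ss$ without any $m$-chain. In particular, $\Gg_1$ consists of the non-negative functions. Put $P_tf(s)=\EE f(s+W_t)$.

\begin{Lemm}\label{Chain}
Let $f\in\Gg_m$.
\begin{itemize}
\item[(i)] If $d\ge0$ and $g$ is completely monotone and integrable near $0$, then $\Gg_m$ contains
$$Tf(s)=df(s)+\int_0^\infty f(s+y)g(y)\,dy.$$
\item[(ii)] $P_tf\in\Gg_m$ for every $t>0$.
\item[(iii)] If $m\ge2$ and $f(0)=0$, then $h(s)=f(s)/s$ belongs to $\Gg_{m-1}$.
\end{itemize}
\end{Lemm}

\begin{proof}
(i) Clearly $Tf\in\Ss$. Set $\tau_0=\infty$ and
$$\tau_j=\sup\{s\in(0,\tau_{j-1}):f^{(j-1)}(s)<0\},\qquad\sup\emptyset=0.$$
If $\tau_m$ were positive, we could choose $s_m,s_{m-1},\dots,s_1$ in turn and obtain an $m$-chain. Hence $\tau_m=0$. By definition, $f^{(j-1)}\ge0$ on $(\tau_j,\tau_{j-1})$, and $f^{(j-1)}(\tau_j)\le0$ if $0<\tau_j<\infty$.

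For $a\ge0$, the function $F(s)=\int_0^\infty f(s+y)e^{-ay}\,dy$ belongs to $\Ss$ and satisfies $F'=aF-f$. We claim that, as long as $\tau_{j-1}>0$,
$$F^{(j-1)}\ge0\quad\text{at all finite points of }[\tau_j,\tau_{j-1}].$$
The function $e^{-as}F^{(j-1)}(s)$ has derivative $-e^{-as}f^{(j-1)}(s)$, so it does not increase on this interval. It remains to check its sign at the right endpoint. If $\tau_{j-1}=\infty$, it tends to $0$. Otherwise $j\ge2$, and by induction on $j$,
$$F^{(j-1)}(\tau_{j-1})=aF^{(j-2)}(\tau_{j-1})-f^{(j-2)}(\tau_{j-1})\ge0.$$
This proves the claim. The points $\tau_j$ do not depend on $a$, so Bernstein's theorem yields $(Tf)^{(j-1)}\ge0$ on $(\tau_j,\tau_{j-1})$. An $m$-chain of $Tf$ would then satisfy $s_j\le\tau_j$ for each $j$, by induction, and this contradicts $\tau_m=0$.

(ii) A Gamma variable is an independent sum of Gamma variables with shape at most $1$, and these have completely monotone densities. So (i) gives the result when $W_t$ is replaced by a finite sum of independent Gamma variables. Under weak convergence all derivatives of $P_tf$ converge pointwise, so a chain of the limit would be a chain of some approximant.

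(iii) We have $h\in\Ss$ and $f^{(j)}=sh^{(j)}+jh^{(j-1)}$. Suppose that $s_1>\dots>s_{m-1}$ is a chain of $h$. We may assume that $h^{(j-2)}(s_j)<0$ for $j\ge2$. Indeed, proceed by increasing $j$. If $h^{(j-2)}(s_j)\ge0$, let $\sigma\ge s_j$ be the last zero of $h^{(j-2)}$ before $s_{j-1}$. The mean value theorem provides a point of $(\sigma,s_{j-1})$ where both $h^{(j-2)}$ and $h^{(j-1)}$ are negative, and we move $s_j$ there. It follows that $f^{(j-1)}(s_j)<0$ for all $j\le m-1$. Finally,
$$\int_0^{s_{m-1}}s^{m-2}f^{(m-1)}(s)\,ds=s_{m-1}^{m-1}\,h^{(m-2)}(s_{m-1})<0,$$
so $f^{(m-1)}(s_m)<0$ for some $s_m\in(0,s_{m-1})$. This is an $m$-chain of $f$, a contradiction.
\end{proof}

From now on $T$ is built on the pair $(d,g)$ in \eqref{Thorin}. For $h\in\Ss$,
\begin{equation}\label{Steu}
\EE[W_th(W_t)]=t\,\EE[Th(W_t)],
\end{equation}
because both sides integrate $h$ against the measure with Laplace transform $t\Psi'e^{-t\Psi}$.

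\begin{Lemm}\label{Time}
Let $f\in\Gg_m$ and $0=t_0<t_1<\dots<t_{m-1}$. If $\EE f(W_t)$ vanishes at $t_1,\dots,t_{m-1}$, then it is non-negative for $t>t_{m-1}$.
\end{Lemm}

\begin{proof}
This is obvious for $m=1$. If $m\ge2$, the function $P_{t_1}f$ lies in $\Gg_m$ and vanishes at $0$. By Lemma \ref{Chain}, $P_{t_1}f(s)=sh(s)$ with $h$ and $Th$ in $\Gg_{m-1}$. By \eqref{Steu}, $\EE f(W_{t_1+t})=t\,\EE[Th(W_t)]$, and we apply the induction hypothesis to $Th$.
\end{proof}

We now use the index $1/n$. Let $C$ be the contour formed by the half-lines $1+e^{\pm\ii\pi/n}[0,\infty)$, oriented upwards, and set
$$A(s,x)=\frac1{2\pi\ii x}\int_Ce^{xv^n-sv}\,dv.$$
Then $A(\cdot,x)\in\Ss$, since $\re v\ge1$ on $C$. Laplace inversion with $\lambda=v^n$, followed by an integration by parts, gives
\begin{equation}\label{Airy}
p_{1/n}(s,x)=nx\,(-\partial_s)^{n-1}A(s,x)=sA(s,x).
\end{equation}

\begin{Lemm}\label{Start}
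If $m\le n$, $x_1<\dots<x_m$ and $c_m>0$, then $h=\sum_{j\le m}c_jA(\cdot,x_j)$ belongs to $\Gg_m$.
\end{Lemm}

\begin{proof}
As $s\to\infty$, one has $\log p_{1/n}(s,x)\sim-c\,(s^n/x)^{1/(n-1)}$ with $c>0$, see \cite[Remark 14.18]{Sa}. Hence $h$ is positive near infinity. Suppose that it has an $m$-chain. We show, for $j\le m$, that $h^{(j-1)}$ takes alternating signs at $j+1$ points, the leftmost of which is $s_j$.

This is true for $j=1$. Given such points for $h^{(j-1)}$, apply the mean value theorem between consecutive ones, and beyond the last one, where $h^{(j-1)}\to0$. We obtain $j+1$ points to the right of $s_j$ at which $h^{(j)}$ alternates, starting with a positive value. Adding $s_{j+1}$ completes the induction.

So $h^{(m-1)}$ has at least $m$ sign changes. The same argument shows that further differentiation does not lower this number. But by \eqref{Airy}, $h^{(n-1)}$ is a combination of $m$ columns of $p_{1/n}$, which is $\TP_\infty$ by Karlin's theorem. This is a contradiction.
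\end{proof}

We finish the proof of Theorem \ref{T1} by showing that $p_\Phi$ is $\STP_m$ for $m=1,\dots,n$. The case $m=1$ is done. For $m\ge2$, consider a minor $\det[p_\Phi(t_i,x_j)]$ of order $m$, and let $U(t)$ be its value when $t_m$ is replaced by $t$. Then $U(t)=\sum_jc_jp_\Phi(t,x_j)$, with $c_m>0$ by the induction hypothesis. With $h$ as in Lemma \ref{Start}, formulas \eqref{Sub}, \eqref{Airy} and \eqref{Steu} give
$$U(t)=\EE[W_th(W_t)]=t\,\EE[Th(W_t)],\qquad Th\in\Gg_m.$$
Since $U$ vanishes at $t_1,\dots,t_{m-1}$, Lemma \ref{Time} gives $U(t_m)\ge0$. Thus $p_\Phi$ is $\TP_m$, hence $\STP_m$ by Lemma \ref{Strict}. \qed

\begin{Rq}
We do not know whether Theorem \ref{T1} holds for every complete Bernstein function $\Psi$, that is, when only $g(y)/y$ is completely monotone.
\end{Rq}

\subsection{Proof of Theorem \ref{T2}}

We begin with sufficiency. Assume $b\ge0$ and $0<\max(\rho,\a\rho)\le1/2$. Suppose that $\Phi_1,\Phi_2\in\bigcup_{k\ge2}\Tt_k$ satisfy
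\begin{equation}\label{Weld}
\Phi_1(re^{-\ii\pi})=Z(\Phi_2(r)),\qquad r>0.
\end{equation}
The Laplace transform of $s\mapsto(s/x)\,p_{\Phi_2}(x,s)$ is $\Phi_2'e^{-x\Phi_2}$, which is integrable on $(0,\infty)$. By \eqref{Sub}, Fubini's theorem and \eqref{Lap},
\begin{equation}\label{Fact}
\begin{aligned}
\int_0^\infty p_{\Phi_1}(t,s)\,p_{\Phi_2}(x,s)\,\frac sx\,ds&=\frac1\pi\int_0^\infty\Phi_2'(r)\,e^{-x\Phi_2(r)}\im e^{-tZ(\Phi_2(r))}\,dr\\
&=p^b_{\a,\rho}(t,x).
\end{aligned}
\end{equation}

For $b=0$ we can take $\Phi_1=\lambda^{\a\rho}$ and $\Phi_2=\lambda^\rho$, and \eqref{Fact} is Zolotarev's factorization, as used in \cite{Si3}. The kernel $p_\beta$ is $\STP_n$ for every $\beta\in E_n\setminus\{1\}$, by Theorem \ref{T1} if $\beta\le1/n$, and by Karlin's theorem and Lemma \ref{Strict} otherwise. Now let $\rho,\a\rho\in E_n$. The case $\a\rho=1$ cannot occur, since it forces $\rho\in(1/2,1)$. So either $\rho=1$, or both numbers are at most $1/2$ and \eqref{Fact} applies. This proves sufficiency in (a).

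Sufficiency in (b) follows from \eqref{Fact}, Theorem \ref{T1} and the next lemma.

\begin{Lemm}\label{Conf}
If $\a\ne1$, $b>0$ and $0<\max(\rho,\a\rho)\le1/n$, then \eqref{Weld} has a solution with $\Phi_1,\Phi_2\in\Tt_n$.
\end{Lemm}

\begin{proof}
Write $u=w+\ii y$ and $S_j=\{|y|<j\}$. We say that $F$ has \emph{slope $c$ on $S_j$} if it is holomorphic and zero-free on $S_j$, positive on $\rl$, and
$$0\le\arg F(u)\le cy,\qquad0\le y<j.$$
In that case $|(\log F)'|\le c$ on $\rl$ by the Cauchy--Riemann equations. Also $(\log F)'$ is bounded on every smaller strip, since $\im\log F$ is bounded. So on every smaller strip,
\begin{equation}\label{Growth}
|F(w+\ii y)|\le CF(w)\le C'e^{c|w|}.
\end{equation}

\emph{Step 1: the exponent $Z$.} For $z=re^{\ii\phi}$ with $0\le\phi\le\pi$, put $\omega=\theta+(1-\a)\phi$. This quantity is affine in $\phi$, with extreme values $\theta\in(0,\pi)$ and $\pi(1-\a(1-\rho))\in[0,\pi)$. We have $Z=z(b+r^{\a-1}e^{-\ii\omega})$ and $Z'=b+\a r^{\a-1}e^{-\ii\omega}$. Therefore $|Z|$ is comparable to $r+r^\a$, and
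\begin{equation}\label{Args}
\a\phi-\theta\le\arg Z\le\phi,\qquad-\omega\le\arg Z'\le0.
\end{equation}
Moreover $\im Z'<0$ on the convex set $\HH$, so $Z$ is univalent there.

For $0<\phi<\pi\rho$, the equation $\im Z=0$ reads $br^{1-\a}=\sin(\theta-\a\phi)/\sin\phi$. The right side decreases from $\infty$ to $0$. So the equation defines a simple curve $\phi=\phi(r)$ from $0$ to $\infty$, on which $Z>0$. On the domain $D=\{0<\phi<\phi(r)\}$ one has $\im Z<0$, hence $-\theta\le\arg Z\le0$.

The boundary of $Z(\HH)$ is contained in $Z(\rl)$. The set $Z(\rl)$ misses the sector
$$\Sigma=\{\zeta\neq0:0\le\arg\zeta<\pi\a-\theta\},$$
because $\im Z<0$ on $(0,\infty)$ and because of \eqref{Args} at $\phi=\pi$. Since $\Sigma$ is connected and contains the image of the curve, $\Sigma\subset Z(\HH)$.

\emph{Step 2: the conformal map.} By Carath\'eodory's theorem there is a conformal map $\Lambda$ from $\{0<y<1\}$ onto $D$, continuous up to the boundary, which sends $-\infty$ to $0$, $+\infty$ to $\infty$, the real line to $(0,\infty)$, and the line $y=1$ to the curve. Define $\chi$ by
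\begin{equation}\label{Chi}
\chi(u-\ii)=Z(\Lambda(u)),\qquad0\le y\le1.
\end{equation}
Both $\Lambda$ and $\chi$ are positive on $\rl$ and tend to $0$ at $-\infty$. They extend to $S_1$ by reflection. By the maximum principle for bounded harmonic functions, $\Lambda$ has slope $\pi\rho$ and $\chi$ has slope $\theta$ on $S_1$.

The function $\im\chi$ is harmonic and non-negative on $\{0<y<1\}$. Its boundary values are $0$ on $y=0$ and, by \eqref{Chi}, $\sin\theta\,\Lambda(w)^\a$ on $y=1$. It is thus the Poisson integral of these values plus $(B_+e^{\pi w}+B_-e^{-\pi w})\sin\pi y$, with $B_\pm\ge0$. Since $\theta<\pi$, \eqref{Growth} forces $B_\pm=0$. The Poisson kernel of the upper side is $\sin\pi y/(2\cosh\pi w+2\cos\pi y)$. Differentiating at $y=0$, we get
\begin{equation}\label{Conv}
\chi'(u)=\frac{\pi\sin\theta}{4}\int_\rl\frac{\Lambda(u+s)^\a}{\cosh^2(\pi s/2)}\,ds,\qquad u\in\rl.
\end{equation}

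\emph{Step 3: continuation to $S_n$.} Suppose that $\Lambda$ extends to $S_j$ with slope $\pi\rho$, for some integer $j\le n$. Then $\Lambda^\a$ has slope $\theta$. By \eqref{Growth}, the integral \eqref{Conv} extends $\chi'$ holomorphically to $S_j$. For $0\le y<j$, the sector $\{0\le\arg\zeta\le\theta y\}$ is convex with opening less than $\pi$. Hence $\chi'$ has slope $\theta$ on $S_j$. The same is true of
$$\chi(u)=\int_{-\infty}^0\chi'(u+s)\,ds,$$
where the integral converges by \eqref{Growth} applied to $\chi'$.

If $j\le n-1$ and $1\le y<j+1$, then
$$0\le\arg\chi(u-\ii)\le\theta(y-1)<\theta(n-1)\le\pi\a-\theta,$$
the last inequality being $\rho\le1/n$. So $\chi(u-\ii)\in\Sigma$, and the formula $\Lambda(u)=Z^{-1}(\chi(u-\ii))$ extends $\Lambda$ to $0<y<j+1$ with values in $\HH$. By \eqref{Args}, $\a\arg\Lambda(u)\le\theta(y-1)+\theta=\theta y$ for $y\ge1$. After reflection, $\Lambda$ has slope $\pi\rho$ on $S_{j+1}$. By induction, $\Lambda$ has slope $\pi\rho$ and $\chi'$ has slope $\theta$ on $S_n$, and \eqref{Chi} holds for $0\le y<n$.

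\emph{Step 4: conclusion.} Let $c=\max(\pi\rho,\theta)\le\pi/n$. By \eqref{Chi}, $\Lambda'(u)=\chi'(u-\ii)/Z'(\Lambda(u))$. For $1\le y<n$, \eqref{Args} gives
$$0\le\arg\Lambda'(u)\le\theta(y-1)+\theta+(1-\a)_+\pi\rho y=cy.$$
For $0\le y\le1$, the same formula shows that $\arg\Lambda'$ is bounded, with modulus at most $\theta$ on $y=0$. It vanishes there since $\Lambda'>0$ on $\rl$, so the maximum principle gives the same bounds.

Thus $F'$ has slope $\pi/n$ on $S_n$ for both $F=\chi$ and $F=\Lambda$. The function $\Psi(v)=F(\frac n\pi\log v)$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and vanishes at $0+$. It satisfies $\Psi'>0$ on $(0,\infty)$ and $-\arg v\le\arg\Psi'(v)\le0$ on $\HH$. It is therefore Thorin--Bernstein. So $\Phi_1(\lambda)=\chi(\frac1\pi\log\lambda)$ and $\Phi_2(\lambda)=\Lambda(\frac1\pi\log\lambda)$ belong to $\Tt_n$, and \eqref{Weld} is \eqref{Chi} at $y=0$.
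\end{proof}

We turn to necessity in (a) and (b). Suppose that $p^b_{\a,\rho}$ is $\TP_n$, with $\rho>0$ and $b\ge0$, where $b=0$ if $\a=1$. For $\beta\in(1/n,1)$, let $m\le n$ be the least integer with $m\beta>1$. Then $\sin(\pi m\beta)<0$, while $\sin(\pi k\beta)>0$ for $k<m$. There is one exception: if $\beta\in E_n$, then $\beta=1/(m-1)$ and the sine vanishes for $k=m-1\ge2$.

Assume first that $\beta=\a\rho$ lies in $(1/n,1)$. In \eqref{Gk}, let $x\to\infty$ if $\a\le1$ and $x\to0$ if $\a>1$. When $\sin(\pi k\beta)\neq0$, the term $r^{k\a}$ dominates, so that $e_k=1+k\a$ and $c_k$ has the sign of this sine. If $\beta\notin E_n$, this contradicts Lemma \ref{Sign}. If $\beta\in E_n$, $b>0$ and $\a>1$, then for $k=m-1$ the term $r^{1+(k-1)\a}$ takes over. It gives $c_k>0$ and $e_k=2+(k-1)\a\in(e_{k-1},e_{k+1})$, again a contradiction.

Assume next that $\beta=\rho$ lies in $(1/n,1)$, and let $f=p_{\a,\rho}(1,\cdot)$. We apply Lemma \ref{Sign} to $xp^b_{\a,\rho}(t,x)$ with the variables exchanged. By Taylor's formula at $x=0$, the coefficients are
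$$\frac{(-1)^{k-1}}{(k-1)!}\,t^{-k/\a}f^{(k-1)}(bt^{1-1/\a}).$$
Differentiating \eqref{Four} for $f$ at $x=0$ and rotating to $\arg z=\pi\rho$ gives
$$(-1)^{k-1}f^{(k-1)}(0)=\frac{\Gamma(k/\a)\sin(\pi k\rho)}{\pi\a}.$$
Let $t\to\infty$ if $\a\le1$ and $t\to0$ if $\a>1$. When $\sin(\pi k\rho)\ne0$, we get $e_k=k/\a$, and $c_k$ has the sign of this sine. This is a contradiction if $\rho\notin E_n$. If $\rho\in E_n$ and $b>0$, then for $k=m-1$ we have $f^{(k-1)}(0)=0$ and $(-1)^{k-1}f^{(k)}(0)>0$. So $c_k>0$ and $e_k=(k+1)/\a-1\in(e_{k-1},e_{k+1})$, because $\a<2$. This is a contradiction too.

We conclude that $\rho,\a\rho\in E_n$ in all cases. In the setting of (b), the second argument gives $\rho\le1/n$. Then $\a\rho<2/n\le1$, and the first argument gives $\a\rho\le1/n$ when $\a>1$. This proves (a) and (b).

For (c), recall that a stable density of index $\a<2$ satisfies $|y|^{1+\a}f(y)\to c_\pm$ as $y\to\pm\infty$, with $c_++c_->0$; see \cite[Section 2.5]{Z}. If $\a\ne1$ and $\eps^{1-1/\a}\to\infty$, then
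$$\eps^\a p^b_{\a,\rho}(\eps t,\eps x)\to c_\pm\,t\,|x+bt|^{-1-\a},\qquad\pm(x+bt)>0.$$
For $b<0$, both regions meet $(0,\infty)^2$. On one of them the limit is positive, and its logarithm has mixed derivative $(1+\a)b/(x+bt)^2<0$. So the kernel is not $\TP_2$. For a skewed Cauchy semigroup $p$, let $R=\kappa\log\eps\to+\infty$. Then $\eps R^2p(\eps t,\eps Rx)\to c_\pm t(x-t)^{-2}$, and we conclude in the same way. \qed

\subsection{Proof of Theorem \ref{T3}}

If $p^b_\a$ is $\TP_n$, we have just seen that $\a\in E_n$. In particular $\a\le1/2$, so \eqref{Lap} holds and the functions $p_\a^b(t,\cdot)$ are real-analytic. A linear relation between them would give one between the functions $\im e^{-t_iZ(r)}$. This is impossible: as $r\to\infty$, both $\re Z$ and $|\im Z|$ tend to infinity, so the smallest $t_i$ dominates along a sequence. Lemma \ref{Strict} gives strictness.

(a) Let $\a\le1/2$ and $L=\log p_\a$. We must show that $L_{tx}+bL_{xx}\ge0$ at every point $(t,y)$ with $y>bt$. This expression is affine in $b$, and it is non-negative for $b=0$ by Theorem \ref{T1}. It is thus enough to treat $b=y/t$, that is, to show that $t\mapsto L_x(t,bt)$ is non-decreasing for each $b>0$.

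Consider \eqref{Four} and its $x$-derivative at $x=0$. We deform the contour into a segment of the negative axis, where $z$ and $Z$ are real, followed by the curve
$$z=re^{\ii(\pi-\varphi)},\qquad br^{1-\a}=\frac{\sin\a\varphi}{\sin\varphi},\qquad0<\varphi<\pi.$$
This is allowed since $\re Z\ge c|z|^\a$ for large $z$ in the first quadrant. On the curve, $\mu=Z(z)$ is real and
$$\re Z'(z)=r^{\a-1}\Big(\frac{\sin\a\varphi}{\sin\varphi}-\a\cos((1-\a)\varphi)\Big)>0,$$
because $\sin\a\varphi>\a\sin\varphi$. Hence $\mu$ increases to infinity along the curve, and $\re z$ increases with $\mu$. Integrating by parts,
$$-L_x(t,bt)=\frac{\int\re z\,\im z\;e^{-t\mu}\,d\mu}{\int\im z\;e^{-t\mu}\,d\mu}.$$
The $t$-derivative of this mean is minus the covariance of $\re z$ and $\mu$, so it is non-positive.

(b) With $\xi=1/t+b/x$, the explicit L\'evy density gives
$$p^b_{1/2}(t,x)=\frac{t\,e^{-t/(4b)}}{2\sqrt\pi\,(tx)^{3/2}}\;\xi^{-3/2}e^{1/(4b\xi)}.$$
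The function $\xi^{-3/2}e^{1/(4b\xi)}$ is the Laplace transform of a positive function. The kernels $e^{-s/t}$ and $e^{-bs/x}$ are $\STP_\infty$, so $p^b_{1/2}$ is $\STP_\infty$ by composition.

Conversely, $\TP_\infty$ forces $\a=1/k$ for some integer $k$. Let $k\ge3$ and $m=2k-1$. With $\zeta=r^{1/k}e^{\ii\pi/k}$, the expression raised to a power in \eqref{Gk} is $Q=\zeta-b\zeta^k$. A monomial $\zeta^e$ contributes a positive multiple of $\sin(\pi e/k)\,x^{-1-e/k}$. So the behaviour as $x\to\infty$ is governed by the lowest monomial whose degree is not divisible by $k$.

A row operation in \eqref{DetG} replaces $Q^m$ by $Q^m+Q^k/(kb)$. The governing monomials of the successive rows are then
$$\zeta,\ \dots,\ \zeta^{k-1},\quad-kb\,\zeta^{2k-1},\quad\zeta^{k+1},\ \dots,\ \zeta^{2k-2},\quad-\tfrac12(3k-1)b\,\zeta^{3k-2}.$$
The first $k$ rows have positive leading coefficients, and the last $k-1$ have negative ones. Sorting the degrees takes $k-2$ transpositions. As in Lemma \ref{Sign}, the left side of \eqref{DetG} at $x_j=jx$ has sign $(-1)^{k-1}(-1)^{k-2}=-1$ for large $x$. So $p^b_{1/k}$ is not $\TP_{2k-1}$. \qed

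\subsection{Proof of the corollaries}

In Corollary \ref{C1}, the condition $\a_1\le1/n$ implies $\Phi\in\Tt_n$, and Theorem \ref{T1} applies. Conversely, let $\a_1>1/n$ and let $m$ be the least integer with $m\a_1>1$. The expansion \eqref{Gk} holds, with the same proof, for $\sum_ja_jr^{\a_j}e^{\ii\pi\a_j}$ in place of $br+r^\a e^{\ii\theta}$. As $x\to0$ we find $e_k=1+k\a_1$ and $c_k$ of the sign of $\sin(\pi k\a_1)$, unless $k\a_1=1$. In that case $e_k=1+(k-1)\a_1+\a_2$ and $c_k>0$. So $c_m$ is the only negative number among $c_1,\dots,c_m$, and $p_\Phi$ is not $\TP_n$ by Lemma \ref{Sign}.

The kernel in Corollary \ref{C2} equals $\pi p_{1,\rho}(t,x)/(t\sin\pi\rho)$, so the result is Theorem \ref{T2}(a) with $\a=1$. \qed

\section{Applications to stable densities}

\subsection{Monotone likelihood ratios}

For a positive kernel $p$, the $\STP_2$ property says that $p(t_2,x)/p(t_1,x)$ is strictly increasing in $x>0$ whenever $t_1<t_2$. For strictly stable semigroups, weak monotonicity was characterized in \cite{Si1,Si3}. At this order, and at infinite order, Theorems \ref{T2} and \ref{T3} leave no case open.

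\begin{Prop}
Consider a non-degenerate stable semigroup whose density does not vanish identically on $(0,\infty)^2$.
\begin{itemize}
\item[(a)] It is $\TP_2$ if and only if it is Gaussian, or it is $p^b_{\a,\rho}$ with $b\ge0$ and either $\max(\rho,\a\rho)\le1/2$, or $\rho=1$ and $\a\le1/2$. Its likelihood ratios are then strictly increasing on $(0,\infty)$.
\item[(b)] It is $\TP_\infty$ if and only if it is Gaussian, or $p_{\a,\rho}$ with $1/\rho$ and $1/(\a\rho)$ integers, or $p^b_{1/2}$ with $b>0$. It is then $\STP_\infty$.
\end{itemize}
\end{Prop}

\subsection{Intersections of densities}

Strictness turns bounds on sign changes into bounds on zeros. If $p$ is any of the $\STP_n$ kernels above and $t_1,\dots,t_n$ are distinct, a non-trivial combination $\sum c_ip(t_i,\cdot)$ has at most $n-1$ zeros on $(0,\infty)$. The same holds for the radial profiles of isotropic semigroups.

\begin{Prop}
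Let $\Phi\in\Tt_n$, or $\Phi(\lambda)=\lambda^\a$ with $\a\in E_n\setminus\{1\}$. In every dimension $N$, the density of $e^{-t\Phi(-\Delta)}$ at distance $r$ from the origin is $\STP_n$ in $(t,r)$.
\end{Prop}

\begin{proof}
This density is $\int_0^\infty p_\Phi(t,s)\,e^{-r^2/(4s)}(4\pi s)^{-N/2}\,ds$. The kernel $p_\Phi$ is $\STP_n$ and $e^{-r^2/(4s)}$ is $\STP_\infty$, so the composition formula applies.
\end{proof}

For $\Phi=\lambda^\a$ this is the strict form of the sufficiency in \cite[Corollary 2]{Si3}. It also covers sums of fractional Laplacians $\sum a_j(-\Delta)^{\a_j}$ with $a_j>0$ and $\a_j\le1/n$.

\end{document}
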